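# A short proof of twisted modularity for Kummer-type manifolds with a finite-order symplectic symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutta, Mattei, Muller and Nuer proved that a projective manifold of generalized Kummer type, with a finite-order symplectic birational self-map acting nontrivially on $H^2$, is twisted modular apart from explicit exceptions of Picard rank three. We give a short proof of the full theorem, including the classification and existence of the exceptions. The classification follows from a dimension count and one determinant inequality. The exceptions are obtained by deforming automorphisms of abelian surfaces.

## 1. Introduction

We work over $\mathbb C$ and fix $n\ge2$. A projective hyperkähler manifold of $\mathrm{Kum}_n$-type is *twisted modular* if it is birational to an Albanese fibre of a moduli space of stable twisted sheaves on an abelian surface. Precise conventions are in §5.1.

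Consider two lattices with basis $y,z$, each equipped with an isometry $g$:

- $C_2=A_1^{\oplus2}(-1)$, with $y^2=z^2=-2$, $y\cdot z=0$ and $g=-1$;
- $C_3=A_2(-1)$, with $y^2=z^2=-2$, $y\cdot z=-1$, $gy=-z$ and $gz=y-z$.

Define the diagonal rational quadratic forms
$$Q_2(k)=\langle n+1,\,k,\,-1,\,-1\rangle,\qquad Q_3(k)=\langle n+1,\,k,\,-3,\,-1\rangle .$$
For $d\ge1$, each row of the following table describes a lattice $\mathbb Zx+C_p$ of rank three, with $x^2=2d$, and an extension of $g$ to it. The vector $h$ is orthogonal to $C_p$, and the value of $gx$ is the one forced by $gh=h$.

| row | $p$ | $(x\cdot y,\ x\cdot z)$ | $gx$ | $h$ | $k=h^2/2$ |
|---|---|---|---|---|---|
| 1 | 2 | $(0,0)$ | $x$ | $x$ | $d$ |
| 2 | 2 | $(-1,0)$ | $x-y$ | $2x-y$ | $4d+1$ |
| 3 | 2 | $(-1,-1)$ | $x-y-z$ | $2x-y-z$ | $4d+2$ |
| 4 | 3 | $(0,0)$ | $x$ | $x$ | $d$ |
| 5 | 3 | $(-1,-1)$ | $x-z$ | $3x-y-z$ | $9d+3$ |

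**Theorem 1.** *Let $X$ be projective of $\mathrm{Kum}_n$-type. Let $f$ be a symplectic birational self-map whose action $f^*$ on $H^2(X,\mathbb Z)$ has finite order greater than $1$. The following are equivalent.*

*(a) $X$ is not twisted modular.*

*(b) For some $p\in\{2,3\}$ and $k\ge1$, there is a finite-index embedding $\langle2k\rangle\oplus C_p\hookrightarrow \mathrm{NS}(X)$, and $Q_p(k)$ is anisotropic.*

*(c) $(\mathrm{NS}(X),f^*)$ is given by a row of the table for some $d\ge1$, and the form $Q_p(k)$ of that row is anisotropic.*

*Moreover, for all $n\ge2$ and $d\ge1$, every row is realized by a projective $X$ with a biregular symplectic automorphism of finite order. Every row occurs with $Q_p(k)$ anisotropic.*

### Previous work

Apart from the word "biregular", this is the main theorem of Dutta, Mattei, Muller and Nuer [DMMN], in the sharp form of their §3.3. Their cases (I) and (II) are $p=2$ and $p=3$. Theirs is the only proof I know of. The $\mathrm{K3}^{[n]}$ analogue, which has no exceptions, is due to Dutta, Mattei and Prieto-Montañez [DMP].

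Like [DMMN], we pass through the following criterion, which is modelled on results of Addington [A] and Huybrechts [H2]. We prove it in §5, together with the facts about twisted moduli spaces that it needs.

**Proposition 2.** *A projective $X$ of $\mathrm{Kum}_n$-type is twisted modular if and only if the rational quadratic space $N(X)=\mathrm{NS}(X)_{\mathbb Q}\oplus\langle2n+2\rangle$ is isotropic.*

### What is new

The proof uses no result of [DMMN] and simplifies each of its three parts.

1. **Classification (§3).** The original proof separates cases by Picard rank, determinant and characteristic polynomial. It uses Meyer's theorem, Nikulin's classification of hyperbolic $2$-elementary lattices, and signature congruences. We replace all of this by a dimension count and Lemma 3.
2. **Existence (§4).** The original proof uses the classification of stably prime exceptional divisors, their chambers, the surjectivity of the period map, and the components of the marked moduli space. We use a small deformation of an explicit automorphism. This treats the five rows together and gives biregular maps.
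3. **The criterion (§5).** The original proof settles a determinant ambiguity through a theory of compatible embeddings and Shioda's duality for abelian surfaces. We settle it with one reflection, acting on the family that is needed anyway to untwist the sheaves.

Untwisting by deformation is the method of [Y2] and [DMMN, Appendix A]. The lattices $C_2,C_3$ appear in the work of Mongardi, Tari and Wandel [MTW]. The torus automorphisms in §4 are classical; see [F].

## 2. Notation and quoted results

Let $\mathbb T=\mathbb R^4/\mathbb Z^4$ be oriented, and let $U$ be the hyperbolic plane. Put
$$\Gamma=H^2(\mathbb T,\mathbb Z)\cong U^{\oplus3},\qquad \Lambda=H^{\rm ev}(\mathbb T,\mathbb Z)\cong U^{\oplus4},\qquad (r,\xi,\chi)^2=\xi^2-2r\chi .$$
For $B\in\Gamma_{\mathbb Q}$, multiplication by $e^B$ is an isometry of $\Lambda_{\mathbb Q}$. It preserves $\Lambda$ if $B\in\Gamma$.

A basis $a_1,a_2,b_1,b_2$ of $H^1(\mathbb T,\mathbb Z)$ with $a_1b_1a_2b_2=1$ gives an orthogonal decomposition
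$$\Gamma=U\oplus M_2(\mathbb Z).\tag{1}$$
Here $U$ has the hyperbolic basis $\epsilon_1=a_1a_2$, $\epsilon_2=b_2b_1$. A matrix $m$ stands for $\sum m_{ij}a_ib_j$, which has self-intersection $2\det m$. A pair $(P,Q)\in SL_2(\mathbb Z)^2$, acting on the $a_i$ and the $b_j$ respectively, fixes $U$ and sends $m$ to $PmQ^t$.

A *period* is a class $\sigma\in\Gamma_{\mathbb C}$, up to scale, with $\sigma^2=0$ and $\sigma\bar\sigma>0$. These conditions say that $\sigma=dz_1\wedge dz_2$ for linear complex coordinates on $\mathbb R^4$ compatible with the orientation. So $\sigma$ makes $\mathbb T$ a complex torus $A_\sigma$. This torus is projective exactly when $\mathrm{NS}(A_\sigma)=\Gamma\cap\sigma^\perp$ contains a class of positive square.

Throughout, $v=(r,\xi,\chi)\in\Lambda$ is primitive with $v^2=2n+2$. Given an ample class $h$ on $A=A_\sigma$, we call $v$ *positive* if $r>0$, or if $r=0$ and $\xi\cdot h>0$. When $r>0$, we call $h$ *general* if no $w\in\mathrm{NS}(A)\cap h^\perp$ satisfies $0<-w^2\le r^2v^2$. The excluded hyperplanes are locally finite, both in the ample cone and in the space of periods orthogonal to $h$. Thus general classes exist, and generality of $h$ is an open condition on $\sigma$.

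Besides standard deformation and moduli theory, we use four published results. Each is also quoted in [DMMN], and none involves Brauer classes.

**(T) Torelli** (Huybrechts, Verbitsky; see [M1]). A birational map of projective hyperkähler manifolds induces a Hodge isometry on $H^2$ which is a parallel transport operator and preserves positive cones. Conversely, if some parallel transport operator is a Hodge isometry, the manifolds are birational.

**(M) Monodromy** ([M2], [Mo]). For $X$ of $\mathrm{Kum}_n$-type, an isometry $g$ of $H^2(X,\mathbb Z)$ is a monodromy operator if and only if it preserves the orientation of positive three-spaces and acts as $\det g$ on the discriminant group.

Given a primitive embedding $H^2(X,\mathbb Z)=v^\perp\subset\Lambda$, the last condition says that $g$ extends to $\Lambda$ by $v\mapsto(\det g)v$ [N, Cor. 1.5.2]. Hence *$g$ extends to an element of $SO(\Lambda)$ if and only if one of $\pm g$ is a monodromy operator.*

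**(Y) Untwisted moduli spaces** ([Y1, Thms. 0.1, 0.2], [Y3, Thm. 1.13]). Let $h$ be ample on $A$, let $v$ be algebraic and positive, and let $\beta\in\mathrm{NS}(A)_{\mathbb Q}$. Define *$\beta$-stability* of ordinary sheaves as Gieseker stability computed from $\mathrm{ch}(E)e^{-\beta}$. Suppose that every $\beta$-semistable sheaf with Chern character $v$ is stable. Then their moduli space $M$ is a nonempty connected projective symplectic manifold, and its Albanese fibre $K$ is of $\mathrm{Kum}_n$-type. The map
$$\theta:v^\perp\to H^2(K,\mathbb Z),\qquad \theta(x)=\tfrac1\rho\big[\mathrm{pr}_{M*}(\mathrm{ch}(\mathcal E)\,x^\vee)\big]_{H^2}\Big|_K\tag{2}$$
is a Hodge isometry. Here $\mathcal E$ is a quasi-universal family of multiplicity $\rho$, and $\vee$ changes the sign of the component in $\Gamma$. If $r>0$ and $h$ is general, $\beta$-stability does not depend on $\beta$.

(The statement in [Y3] is for Bridgeland stability conditions on no wall. As recalled in [Y3, §1], $\beta$-stability is a special case of Bridgeland stability, and strictly semistable objects exist on every wall.)

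**(W) Canonical embeddings** ([W, Thm. 4.9]). Every $X$ of $\mathrm{Kum}_n$-type carries a distinguished $O(\Lambda)$-orbit of primitive embeddings $H^2(X,\mathbb Z)\hookrightarrow\Lambda$, called *canonical*. These orbits are preserved by parallel transport. In (Y), if $\beta=0$, $r>0$ and $h$ is general, then $\theta^{-1}$ is canonical.

We use a canonical embedding to identify $H^2(X,\mathbb Z)$ with $v^\perp\subset\Lambda$. If $X$ is projective and $\omega$ spans $H^{2,0}(X)$, then
$$N(X)=\Lambda_{\mathbb Q}\cap\omega^\perp ,$$
a nondegenerate space with exactly two positive directions.

## 3. The classification

**Lemma 3.** *Let $L$ be an even unimodular lattice and let $g\in SO(L)$ have finite order. Suppose that $C=(L^g)^\perp$ is anisotropic of rank two. Then $C$ is definite. If it is negative definite, then $(C,g)$ is isomorphic to $C_2$ or $C_3$.*

*Proof.* Since $C$ is primitive and $L$ is unimodular, the orthogonal projection $L\to C^\vee$ is onto. The map $1-g$ factors through this projection, which gives the familiar inclusion
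$$(1-g)C^\vee=(1-g)L\subset C .$$
On $C$, the isometry $g$ has finite order, determinant $1$ and no nonzero fixed vector. Comparing indices in $C^\vee$, we find that
$$|\det C|\quad\text{divides}\quad\det(1-g|_C)=2-\operatorname{tr}(g|_C)\in\{1,2,3,4\}.$$

Because $C$ is even, $\Delta=-\det C$ is $0$ or $1$ modulo $4$. Because $C$ is anisotropic, $\Delta$ is not a square. So $\Delta=-4$ or $-3$, and $C$ is definite. Up to sign, the only even binary lattices with these discriminants are $A_1^{\oplus2}$ and $A_2$.

If $\Delta=-4$, the trace is $-2$, so $g|_C=-1$. If $\Delta=-3$, the trace is $-1$, so $g^2+g+1=0$ on $C$. In that case any root $y$, together with $z=-gy$, gives the required basis. ∎

*Proof of the equivalences in Theorem 1.*

**(a)⇒(c).** By Proposition 2, $N=N(X)$ is anisotropic. The eight-dimensional space $\Lambda_{\mathbb Q}$ has a totally isotropic subspace of dimension four, which must meet $N$ trivially. Hence $\dim N\le4$.

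By (T) and (M), $f^*$ extends to some $g\in SO(\Lambda)$. It satisfies $gv=\pm v$, so it has finite order. It fixes $\omega$. It also fixes a class $h_0\in\mathrm{NS}(X)$ of positive square, namely the sum of the orbit of an ample class. Therefore $C=(\Lambda^g)^\perp$ lies in $N\cap h_0^\perp$, a space of dimension at most three with one positive direction.

Now $C\ne0$. Since $g|_C$ does not have the eigenvalue $1$, we have $1=\det g=(-1)^{\operatorname{rk}C}$. So $C$ has rank two. By Lemma 3 it is definite, hence negative definite, and $(C,g)\cong C_p$ with $p\in\{2,3\}$.

If $gv=-v$, the vector $v$ of positive square would lie in $C$. So $gv=v$, and $C\subset\mathrm{NS}(X)$. Thus $\mathrm{NS}(X)$ has rank three, and since $C$ is primitive, $\mathrm{NS}(X)=\mathbb Zx+C$ for some $x$.

We may replace $x$ by $\pm x+c$ with $c\in C$, and for $p=2$ we may exchange $y$ and $z$. For $p=2$, the class of $x$ in $C^\vee/C$ is given by $(x\cdot y,\,x\cdot z)$ modulo $2$. For $p=3$, it is given by $x\cdot y+x\cdot z$ modulo $3$. So we can arrange that $(x\cdot y,\,x\cdot z)$ is as in one of the five rows.

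Write $x^2=2d$. The vector $h$ of that row is orthogonal to $C$, so it is proportional to $h_0$. Hence $gh=h$, which determines $gx$, and $k>0$, which gives $d\ge0$. Anisotropy excludes $d=0$. Finally, $(C_3)_{\mathbb Q}\cong\langle-6,-2\rangle$, so for both values of $p$ we have an isometry over $\mathbb Q$
$$N\cong\langle2n+2,\,2k\rangle\oplus (C_p)_{\mathbb Q}\cong 2\,Q_p(k).\tag{3}$$
Thus $Q_p(k)$ is anisotropic.

**(c)⇒(b).** Take the sublattice $\mathbb Zh\oplus C_p$.

**(b)⇒(a).** The embedding gives (3), so $N(X)$ is anisotropic. Apply Proposition 2. ∎

## 4. The examples

Fix $n\ge2$, $d\ge1$ and a row of the table. Put
$$R=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\ \text{ if }p=2,\qquad R=\begin{pmatrix}0&-1\\1&-1\end{pmatrix}\ \text{ if }p=3 .$$
Let $\phi$ be the linear automorphism of $\mathbb T$ acting on $H^1$ by the pair $(R,(R^t)^{-1})$. It has order $4$ or $3$. In the decomposition (1), $g=\phi^*$ fixes $U$ and acts on $M_2(\mathbb Z)$ by conjugation by $R$. So $g$ has order $p$ and determinant $1$.

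The fixed matrices span the imaginary quadratic field $\mathbb Q[R]$, on which $\det$ is positive definite. Their orthogonal complement $C\subset M_2(\mathbb Z)$ is therefore negative definite of rank two. By Lemma 3, $(C,g)\cong C_p$.

Since $M_2(\mathbb Z)$ is unimodular and $C$ is primitive, some matrix $m$ has the pairings with $y,z$ prescribed by the row. Set
$$x=m+\epsilon_1+(d-\det m)\epsilon_2,\qquad S=\mathbb Zx+C\subset\Gamma .$$
Then $x^2=2d$, and $(S,g)$ is the lattice with isometry described by the row. It has signature $(1,2)$. It is primitive in $\Gamma$, because $C$ is primitive, $x\cdot\epsilon_2=1$ and $C\cdot\epsilon_2=0$.

The complement of $S$ in $\Gamma$ has signature $(2,1)$, so there is a period $\sigma\perp S$. As $\sigma\perp C$, we have $\phi^*\sigma=\sigma$. Thus $\phi$ is a holomorphic group automorphism of $A_\sigma$. It induces an automorphism $f_0$ of finite order of the generalized Kummer variety $X_0=K_n(A_\sigma)$. On $H^2(X_0,\mathbb Z)=\Gamma\oplus\mathbb Z\delta$, where $2\delta$ is the class of the exceptional divisor, $f_0$ acts as $g\oplus1$.

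The automorphism $f_0$ acts on the universal deformation of $X_0$. By the local Torelli theorem [B], the base is equivariantly an open subset of the period domain of $H^2(X_0,\mathbb Z)$. The periods orthogonal to $S$ form a surface through the base point, and $f_0$ fixes this surface pointwise. Hence $f_0$ extends to a symplectic automorphism $f$ of finite order on every fibre $X$ over it.

For a very general such fibre, $\mathrm{NS}(X)=S$, because $S$ is primitive. This $X$ is projective, because $S$ contains a class of positive square [H1]. So $(X,f)$ realizes the row.

It remains to make $Q_p(k)$ anisotropic. If integral binary forms $F,G$ are anisotropic modulo a prime $q$, then $qF\oplus(-G)$ is anisotropic over $\mathbb Q$. Indeed, at an integral zero, $q$ divides first the variables of $G$ and then those of $F$.

- For rows 1, 2, 3, take $n=2$ and $d=3,5,7$ respectively. Then $k=3,21,30$, and $Q_2(k)=3\langle1,k/3\rangle\oplus\langle-1,-1\rangle$ with $k/3\equiv1\pmod3$. Use $q=3$.
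- For rows 4, 5, take $n=9$ and $d=30,3$ respectively. Then $k=30$, and $Q_3(k)=5\langle2,6\rangle\oplus\langle-3,-1\rangle$. Use $q=5$, modulo which $-3$ is not a square.

This proves Theorem 1, given Proposition 2. ∎

## 5. Proof of the criterion

### 5.1. Twisted sheaves

A class $B\in\Gamma_{\mathbb Q}$ defines a Brauer class $\alpha_B$ on each abelian surface $A=A_\sigma$. Every Brauer class arises in this way, and $\alpha_B$ is trivial when $B\in\Gamma+\mathrm{NS}(A)_{\mathbb Q}$.

The class $\alpha_B$ has a flat representative (cf. [EN]). Choose $\ell\ge3$ with $\ell B\in\Gamma$, and view $B$ as an alternating form on $\mathbb Z^4$. Take a projective representation of $(\mathbb Z/\ell)^4$ with commutator $\exp(2\pi iB)$, for instance a twisted regular representation. Through the covering $[\ell]:A\to A$ it defines a flat Azumaya algebra $\mathcal R=\mathcal End(W)$, where $W$ is a flat $\alpha_B$-twisted bundle.

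The functor $E\mapsto E\otimes W^\vee$ identifies twisted sheaves with $\mathcal R$-modules. Put
$$\mathrm{ch}(E)=\mathrm{ch}(E\otimes W^\vee)/\operatorname{rk}W,\qquad v(E)=e^B\mathrm{ch}(E).$$
With the sign convention of [HS] for $\alpha_B$, the class $v(E)$ is the twisted Mukai vector and lies in $\Lambda$. Stability means Gieseker stability computed from $\mathrm{ch}(E)$. Defining stability with another twisted bundle in place of $W$ amounts to changing $B$ by an element of $\mathrm{NS}(A)_{\mathbb Q}$, so this convention loses nothing.

Call $(\sigma,h,B,v)$ *admissible* if $h$ is ample on $A_\sigma$, the vector $v$ is positive and orthogonal to $e^B\sigma$, and every semistable twisted sheaf with Mukai vector $v$ is stable. Write $M_\sigma$ for the moduli space of these sheaves and $K_\sigma$ for an Albanese fibre. *Twisted modular* means birational to some such $K_\sigma$.

**Lemma 4.** *If $r>0$ and $h$ is general, every semistable twisted sheaf with Mukai vector $v$ is stable.*

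*Proof.* This is the usual argument [HL, §4.C]. A strictly semistable sheaf is an extension of two semistable sheaves with the same reduced Hilbert polynomial. Let $v_i=(r_i,\xi_i,\chi_i)$ be their Mukai vectors. Pullback by $[\ell]$ trivializes $\mathcal R$ and preserves slope semistability, so Bogomolov's inequality gives $v_i^2\ge0$.

The class $w=r_2\xi_1-r_1\xi_2$ lies in $\mathrm{NS}(A)\cap h^\perp$, and
$$\frac{v^2}{r}=\frac{v_1^2}{r_1}+\frac{v_2^2}{r_2}-\frac{w^2}{rr_1r_2}.$$
So $-w^2\le r^2v^2$. Generality and the Hodge index theorem force $w=0$. Equality of the reduced Hilbert polynomials now gives $v_1=(r_1/r)v$, contradicting the primitivity of $v$. ∎

### 5.2. One family

Let $(\sigma,h,B,v)$ be admissible. Then $D=\xi-rB$ lies in $\mathrm{NS}(A_\sigma)_{\mathbb Q}$. By the Hodge index theorem, $V=\{h,D\}^\perp\subset\Gamma_{\mathbb R}$ has signature $(2,2)$ or $(2,3)$. Let $\mathcal D$ be the connected component containing $\sigma$ of the manifold of periods in $V_{\mathbb C}$. The class $h$ is ample on $A_\tau$ for all $\tau\in\mathcal D$. Let $\mathcal D^\circ\subset\mathcal D$ be the set of $\tau$ for which $(\tau,h,B,v)$ is admissible.

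**Lemma 5.** *For every $\tau\in\mathcal D^\circ$, the space $M_\tau$ is nonempty and $K_\tau$ is of $\mathrm{Kum}_n$-type. There are isometries $\theta_\tau:v^\perp\to H^2(K_\tau,\mathbb Z)$ such that:*

*(i) $\theta_\tau(e^B\tau)$ spans $H^{2,0}(K_\tau)$;*

*(ii) every $\theta_{\tau'}\theta_\tau^{-1}$ is a parallel transport operator;*

*(iii) if $r>0$ and $h$ is general on $A_\sigma$, every $\theta_\tau^{-1}$ is canonical.*

*Proof.* **The family.** Consider the fine moduli scheme of polarized abelian surfaces with level-$\ell$ structure. Multiplication by $\ell$ is a $(\mathbb Z/\ell)^4$-covering of its universal surface, so $\mathcal R$ is defined on that surface. Semistable $\mathcal R$-modules with fixed Hilbert polynomial have a relative projective moduli space, with a quasi-universal family on the stable locus ([S, Thm. 4.7], [Y2, §2]). Pull this space back to $\mathcal D$, and keep the open and closed part where the Mukai vector is $v$.

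By properness, the image of the strictly semistable locus is a closed analytic subset of $\mathcal D$. It misses $\sigma$, so its complement $\mathcal D^\circ$ is open and connected. We obtain a proper family $\mathcal M\to\mathcal D^\circ$ with fibres $M_\tau$.

This family is smooth, by Mukai's argument ([Mu]; see [L] for twisted sheaves). The obstruction to extending a deformation of a stable $E$ over a small extension of Artin rings lies in $\mathrm{Ext}^2(E,E)$. Up to the factor $\operatorname{rk}W$, its trace is the obstruction to extending $\det(E\otimes W^\vee)$. This line bundle extends, because its class $(\operatorname{rk}W)D$ has type $(1,1)$ on all of $\mathcal D$. The trace $\mathrm{Ext}^2(E,E)\to H^2(\mathcal O)$ is injective, being Serre dual to the isomorphism $\mathbb C\to\mathrm{Hom}(E,E)$. So the obstruction vanishes.

**An untwisted fibre.** Choose $0\ne w\in V$ orthogonal to $\sigma$; then $w^2<0$. Choose $\beta_j\in B+\Gamma$ at bounded distance from $jw$, so that $\beta_j/j\to w$. The span of $h,D,w$ is nondegenerate. Hence the orthogonal projections of the positive plane spanned by $\operatorname{Re}\sigma,\operatorname{Im}\sigma$ to $\{h,D,\beta_j\}^\perp$ converge to that plane. They define points of $\mathcal D^\circ$, arbitrarily close to $\sigma$, at which $\beta_j$ is algebraic and so $\alpha_B$ is trivial. Fix such a point $\tau_0$. In case (iii), take it so close to $\sigma$ that $h$ is still general.

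On $A_{\tau_0}$ there is a twisted line bundle $\mathcal L$. Its Mukai vector is $e^\lambda$ for some $\lambda\in\Gamma$, and $\beta=B-\lambda$ is algebraic. Every twisted sheaf is $E=E_0\otimes\mathcal L$ for an ordinary sheaf $E_0$, and
$$\mathrm{ch}(E)=\mathrm{ch}(E_0)e^{-\beta},\qquad v(E)=e^\lambda\mathrm{ch}(E_0).$$
So $M_{\tau_0}$ is the moduli space in (Y) for $\beta$ and the vector $e^{-\lambda}v$.

**Transport.** Since the family is smooth and proper over a connected base, every $M_\tau$ is nonempty and connected, with $c_1=0$. Its Albanese map is therefore a fibre bundle with connected fibres [K, Thm. 8.3]. The relative Albanese map, defined locally over $\mathcal D^\circ$ by choosing a section, is then a proper submersion. Thus the $K_\tau$ vary in smooth proper families, and all are of $\mathrm{Kum}_n$-type.

Define $\theta_\tau:v^\perp\to H^2(K_\tau,\mathbb Q)$ by (2), with $e^B\mathrm{ch}(\mathcal E)$ in place of $\mathrm{ch}(\mathcal E)$. For fixed $x$, the classes $\theta_\tau(x)$ are restrictions of a single class on $\mathcal M$, so parallel transport carries them to one another. At $\tau_0$, the map is $e^{-\lambda}$ followed by the isometry of (Y). Hence every $\theta_\tau$ is an isometry onto $H^2(K_\tau,\mathbb Z)$, and (ii) holds.

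In case (iii), $\beta$-stability at $\tau_0$ is ordinary stability. So (W) gives (iii) at $\tau_0$, and (ii) then gives it everywhere. Finally,
$$\theta_\tau(e^B\tau)=-\tfrac1\rho\,\mathrm{pr}_{M_\tau*}\big(\mathrm{ch}_2(\mathcal E)\,\tau\big)\big|_{K_\tau}$$
has type $(2,0)$, which proves (i). ∎

### 5.3. Proof of Proposition 2

Put $u=(0,0,1)\in\Lambda$. If $X$ is birational to some $K_\sigma$, then (T) and Lemma 5(i) identify $N(X)$ with $\Lambda_{\mathbb Q}\cap(e^B\sigma)^\perp$. This space contains the isotropic vector $u$.

Conversely, suppose that $N(X)$ is isotropic. Identify $H^2(X,\mathbb Z)$ with $v^\perp$ by a canonical embedding $\iota$.

**The surface.** A nondegenerate isotropic space is spanned by its isotropic vectors. So some primitive isotropic vector of $\Lambda\cap N(X)$ is not orthogonal to $v$. Since $\Lambda$ is even and unimodular, this vector lies in a summand $U$. The complement is even unimodular of signature $(3,3)$, hence isometric to $\Gamma$. After changing $\iota$ by an element of $O(\Lambda)$, we may therefore assume that the vector is $u$. After changing the sign of $v$, we have $v=(r,\xi,\chi)$ with $r>0$.

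Set $B=\xi/r$, so that $D=0$. Since $\omega$ is orthogonal to $u$ and $v$, it has the form
$$\omega=(0,\sigma,B\cdot\sigma)=e^B\sigma$$
for a period $\sigma$. The space $N(X)=e^B(\mathbb Q\oplus\mathrm{NS}(A_\sigma)_{\mathbb Q}\oplus\mathbb Q)$ has two positive directions, so $A_\sigma$ is projective. Choose a general ample class $h$. By Lemma 4, $(\sigma,h,B,v)$ is admissible, and all of Lemma 5 applies.

**The reflection.** By the normal form for integral alternating forms, we can choose the decomposition (1) so that $h\in U$. By the Smith normal form, we can also make the matrix component of $\xi$ diagonal. Then
$$\nu=\begin{pmatrix}0&1\\1&0\end{pmatrix}\in\Gamma$$
has self-intersection $-2$ and is orthogonal to $h$ and $\xi$. The reflection $s\in O(\Lambda)$ in $\nu$ has determinant $-1$, fixes $h$ and $v$, and satisfies $s(e^B\sigma)=e^Bs\sigma$.

The periods orthogonal to $h$ form two complex conjugate components, one of which is $\mathcal D$. Since $\{h,\nu\}^\perp\subset\Gamma_{\mathbb R}$ has signature $(2,2)$, the reflection has fixed points in both. So $s\mathcal D=\mathcal D$. Moreover $\mathrm{NS}(A_{s\sigma})=s\,\mathrm{NS}(A_\sigma)$, so $h$ is general on $A_{s\sigma}$. By Lemma 4, $s\sigma\in\mathcal D^\circ$.

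**Conclusion.** Choose any parallel transport operator $P:H^2(X,\mathbb Z)\to H^2(K_\sigma,\mathbb Z)$. By (W) and Lemma 5(iii), $\theta_\sigma^{-1}P=\gamma\iota$ for some $\gamma\in O(\Lambda)$, which necessarily preserves $v^\perp$. By Lemma 5(ii), $\theta_\tau\gamma\iota$ is a parallel transport operator for every $\tau\in\mathcal D^\circ$.

Let $t\in\{1,s\}$ have the same determinant as $\gamma$. By (M), $\gamma^{-1}t$ restricts, up to sign, to a monodromy operator of $X$. Hence
$$\theta_{t\sigma}\,t\,\iota:\ H^2(X,\mathbb Z)\longrightarrow H^2(K_{t\sigma},\mathbb Z)$$
is a parallel transport operator up to sign. It sends $\omega$ to $\theta_{t\sigma}(e^Bt\sigma)$, so it is a Hodge isometry by Lemma 5(i). By (T), $X$ is birational to $K_{t\sigma}$. ∎

## References

[A] N. Addington, *On two rationality conjectures for cubic fourfolds*, Math. Res. Lett. 23 (2016).

[B] A. Beauville, *Variétés kählériennes dont la première classe de Chern est nulle*, J. Differential Geom. 18 (1983).

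[DMMN] Y. Dutta, D. Mattei, S. Muller, H. Nuer, *Finite order symplectic birational self-maps on Kummer-type manifolds*, arXiv:2605.08062.

[DMP] Y. Dutta, D. Mattei, Y. Prieto-Montañez, *On symplectic birational self-maps of projective hyperkähler manifolds of K3$^{[n]}$-type*, arXiv:2209.03783.

[EN] G. Elencwajg, M. S. Narasimhan, *Projective bundles on a complex torus*, J. Reine Angew. Math. 340 (1983).

[F] A. Fujiki, *Finite automorphism groups of complex tori of dimension two*, Publ. RIMS 24 (1988).

[H1] D. Huybrechts, *Compact hyperkähler manifolds: basic results*, Invent. Math. 135 (1999); erratum, 152 (2003).

[H2] D. Huybrechts, *The K3 category of a cubic fourfold*, Compos. Math. 153 (2017).

[HL] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge University Press, 2010.

[HS] D. Huybrechts, P. Stellari, *Equivalences of twisted K3 surfaces*, Math. Ann. 332 (2005).

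[K] Y. Kawamata, *Minimal models and the Kodaira dimension of algebraic fiber spaces*, J. Reine Angew. Math. 363 (1985).

[L] M. Lieblich, *Moduli of twisted sheaves*, Duke Math. J. 138 (2007).

[M1] E. Markman, *A survey of Torelli and monodromy results for holomorphic-symplectic varieties*, in Complex and Differential Geometry, Springer, 2011.

[M2] E. Markman, *The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians*, J. Eur. Math. Soc. 25 (2023).

[Mo] G. Mongardi, *On the monodromy of irreducible symplectic manifolds*, Algebr. Geom. 3 (2016).

[MTW] G. Mongardi, K. Tari, M. Wandel, *Automorphisms of generalised Kummer fourfolds*, arXiv:1512.00225.

[Mu] S. Mukai, *Symplectic structure of the moduli space of sheaves on an abelian or K3 surface*, Invent. Math. 77 (1984).

[N] V. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).

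[S] C. Simpson, *Moduli of representations of the fundamental group of a smooth projective variety I*, Publ. Math. IHÉS 79 (1994).

[W] B. Wieneck, *Monodromy invariants and polarization types of generalized Kummer fibrations*, Math. Z. 290 (2018).

[Y1] K. Yoshioka, *Moduli spaces of stable sheaves on abelian surfaces*, Math. Ann. 321 (2001).

[Y2] K. Yoshioka, *Moduli spaces of twisted sheaves on a projective variety*, Adv. Stud. Pure Math. 45 (2006).

[Y3] K. Yoshioka, *Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface*, Adv. Stud. Pure Math. 69 (2016).
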